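\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Theorem I}
\newtheorem*{mthm2}{Theorem II}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\def\depth{\operatorname{depth}}
\def\edim{\operatorname{edim}}
\def\codim{\operatorname{codim}}
\def\mod{\operatorname{mod}}
\def\add{\operatorname{add}}
\def\thick{\operatorname{thick}}
\def\CM{\operatorname{CM}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\Tor{\operatorname{Tor}}
\def\soc{\operatorname{soc}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\im{\operatorname{Im}}
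\def\Res{\operatorname{Res}}
\def\lten{\otimes^{\mathbf L}}
\def\X{\mathcal X}
\def\C{\mathcal C}
\def\LL{\mathcal L}
\def\OO{\mathcal O}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\EE{\mathsf E}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\syz{\Omega}
\def\ol{\overline}

\begin{document}
\title[The range of the Dao--Takahashi conjecture]{The exact range of the Dao--Takahashi conjecture in codimension and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C60, 13C14, 13D07, 13H10}
\keywords{resolving subcategory, radius, maximal Cohen-Macaulay module, codimension, multiplicity, Auslander condition}

\begin{abstract}
Dao and Takahashi proved that a resolving subcategory of finite radius over a complete intersection consists of maximal Cohen-Macaulay modules, and conjectured the same for all Cohen-Macaulay local rings. The conjecture was recently disproved. We determine how far it holds in terms of codimension and multiplicity. It is true in codimension at most $3$ and in multiplicity at most $6$. For Gorenstein rings it is true in codimension at most $4$ and in multiplicity at most $11$. All four bounds are optimal in every positive dimension, even for reduced rings. The counterexamples come from cones over seven points in $\PP^4$ and twelve points in $\PP^5$. The first of them satisfies the uniform Auslander condition.
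\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local ring. The radius of a subcategory $\X$ of $\mod R$, introduced by Dao and Takahashi \cite{DT}, counts the extensions needed to reach all of $\X$ from one module and its syzygies. Their main theorem says that over a complete intersection, a resolving subcategory of finite radius consists of maximal Cohen-Macaulay modules. They conjectured that this holds over every Cohen-Macaulay local ring \cite[Conjecture 3.1]{DT}.

Under additional assumptions on the subcategory, the conjecture was proved by Sadeghi and Takahashi \cite{ST} and by Mifune \cite{Mi}. In general it is false: counterexamples, one of them Gorenstein of dimension one, are constructed by idealization in \cite[Section 5]{SG}. The same paper observes that the conjecture holds for dominant Cohen-Macaulay rings. Among complete Cohen-Macaulay rings with infinite residue field, the dominant ones include the non-Gorenstein rings of codimension two or of multiplicity at most five \cite{KT}; for Gorenstein examples see \cite{Ki}.

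It remains to find the point at which the conjecture stops being true. We do this for the codimension and for the multiplicity $e(R)$. Our first result extends the theorem of Dao and Takahashi, which is case (1).

\begin{mthm}
Let $R$ be a local ring satisfying one of the following conditions.
\begin{enumerate}[\rm(1)]
\item $R$ is a complete intersection.
\item $\edim R-\depth R\le3$.
\item $R$ is Gorenstein and $\codim R\le4$.
\item $R$ is Gorenstein and $e(R)\le\max\{11,\,2\codim R+1\}$.
\item $R$ is Cohen-Macaulay and $e(R)\le6$.
\end{enumerate}
Let $\X$ be a resolving subcategory of $\mod R$ of finite radius. Then $\depth X\ge\depth R$ for all $X\in\X$.
\end{mthm}

In (2) the ring need not be Cohen-Macaulay. Our second result shows that none of the numbers $3,4,11,6$ can be raised.

\begin{mthm2}
For every $d\ge1$ there exist reduced complete Cohen-Macaulay local rings of dimension $d$ with coefficient field $\CC$, of each of the following two kinds, over which some resolving subcategory of finite radius contains a module that is not maximal Cohen-Macaulay.
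\begin{enumerate}[\rm(1)]
\item Rings of codimension $4$ and multiplicity $7$.
\item Gorenstein rings of codimension $5$ and multiplicity $12$.
\end{enumerate}
\end{mthm2}

Vanishing of Ext and Tor for finitely generated modules is well understood in ranges like those of Theorem I; see \cite{Se,LM,AINS2}. This is not enough here, because the module that detects finiteness of the radius is in general not finitely generated. The difference is a real one. The rings in Theorem II(1) satisfy the uniform Auslander condition (Remark \ref{uac}), and our proof of that part uses an infinitely generated module in an essential way. For Theorem II(2) we use a complex governed by a point of infinite order on an elliptic curve. It is modelled on the complexes of Jorgensen and \c{S}ega \cite{JS1,JS2}, which are governed by a scalar of infinite order.

Section \ref{prelim} recalls the definitions. In Section \ref{torsec} we convert finiteness of the radius into vanishing of Tor, over an arbitrary local ring. Sections \ref{pf1} and \ref{pf2} prove Theorems I and II. Section \ref{disc} contains some remarks and a question.

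\section{Preliminaries}\label{prelim}

\begin{conv}
Local rings are commutative and Noetherian. Modules are \emph{not} assumed to be finitely generated. We write $\mod R$ for the category of finitely generated $R$-modules and $\CM(R)$ for the subcategory of maximal Cohen-Macaulay modules. The zero module has depth $\infty$ and belongs to $\CM(R)$. We put $\codim R=\edim R-\dim R$.
\end{conv}

A subcategory of $\mod R$ is \emph{resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. The following form of the definition of the radius agrees with the original one by \cite[Proposition 2.2]{DT}.

\begin{dfn}
Let $R$ be local and $C\in\mod R$. Let $[C]_1$ consist of the direct summands of finite direct sums of copies of $R$ and the syzygies $\syz^iC$ with $i\ge0$. For $n\ge2$, let $[C]_n$ consist of the direct summands of modules $M$ that fit into an exact sequence $0\to L\to M\to N\to0$ with $L\in[C]_{n-1}$ and $N\in[C]_1$. The \emph{radius} of $\X$ is the infimum of the $n$ such that $\X\subseteq[C]_{n+1}$ for some $C$.

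Starting from $\add C$ instead of $[C]_1$, the same recursion defines $|C|_n\subseteq[C]_n$.
\end{dfn}

An extension of a module in $|C|_a$ by one in $|C|_b$ lies in $|C|_{a+b}$. We shall use the following result.

\begin{thm}[{\cite[Theorem 5.11]{DT}}]\label{size}
If $R$ is a complete Cohen-Macaulay local ring with perfect coefficient field, then $\CM(R)=|G|_n$ for some $G$ and $n$.
\end{thm}

\section{Finite radius and vanishing of Tor}\label{torsec}

The proof below combines an annihilator argument in the style of \cite[Section 4]{DT} with the construction of Eklof and Trlifaj \cite{ET}.

\begin{thm}\label{big}
Let $(R,\m,k)$ be a local ring and $\X$ a resolving subcategory of $\mod R$ of finite radius. Then there is an $R$-module $N$ with $\soc N\ne0$ such that $\Tor^R_i(X,N)=0$ for all $X\in\X$ and $i>0$.
\end{thm}

\begin{proof}
Let $\X\subseteq[C]_n$ and $d=\dim R$. Choose a surjection $S\to\widehat R$ from a Gorenstein local ring of dimension $d$, and a minimal prime $\p$ of $S$ containing its kernel. Put $\omega=\Hom_S(\widehat R,S)$, so that $\omega_\p\ne0$. Since $S_\p$ is self-injective, some $a\in S\setminus\p$ kills $\Ext^q_S(\widehat R\oplus\widehat C,S)$ for all $q>0$. The spectral sequence
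$$
\Ext^p_{\widehat R}(\widehat C,\Ext^q_S(\widehat R,S))\Longrightarrow\Ext^{p+q}_S(\widehat C,S)
$$
shows that $a^{d+1}$ kills $\Ext_R^p(C,\omega)=\Ext^p_{\widehat R}(\widehat C,\omega)$ for all $p>0$. By induction on $n$, the element $x=a^{(d+1)n}$ kills $\Ext^{>0}_R(X,\omega)$ for all $X\in[C]_n$. Note that $x\omega\ne0$.

Put $T_0=\omega$. Using universal extensions, choose $T_{j+1}\supseteq T_j$ so that $T_{j+1}/T_j$ is a direct sum of modules in $\X$ and the map $\Ext^1_R(X,T_j)\to\Ext^1_R(X,T_{j+1})$ is zero for all $X\in\X$. Let $T=\bigcup_jT_j$. As $\X$ is closed under syzygies, $\Ext_R^{>0}(X,T)=0$ for all $X\in\X$.

We claim that each finitely generated submodule $U$ of $Z_j=T_j/\omega$ lies in a submodule belonging to $\X$. Indeed, after enlarging $U$ we may assume that its image in $Z_j/Z_{j-1}$ is some $X'\in\X$. By induction, $U\cap Z_{j-1}$ lies in a submodule $X''\in\X$ of $Z_{j-1}$. Then $U+X''$ is an extension of $X'$ by $X''$. Thus $Z=T/\omega$ is a directed union of modules in $\X$.

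Let $(-)^\vee=\Hom_R(-,E_R(k))$. By Matlis duality, $\omega=H^\vee$ for an Artinian module $H$, and then $\Ext^1_R(-,\omega)\cong\Tor^R_1(-,H)^\vee$. Since Tor commutes with directed unions, $x$ kills $\Ext^1_R(Z,\omega)$. So the nonzero map $x:\omega\to\omega$ extends to $T\to\omega$. As $\bigcap_i\m^i\omega=0$, we get $T\ne\m T$. Hence $N=T^\vee$ has nonzero socle, and $\Tor_i^R(X,N)\cong\Ext^i_R(X,T)^\vee=0$ for $X\in\X$ and $i>0$.
\end{proof}

What is needed for Theorem I is therefore one half of the depth formula, with one of the two modules arbitrary. For finitely generated modules this inequality is studied in \cite{KLS}.

\section{Proof of Theorem I}\label{pf1}

We prove the inequality over certain Artinian graded rings, and then transfer it to $R$ through a Koszul complex.

\subsection{Artinian graded rings}

In this subsection $\Lambda=\bigoplus_{i\ge0}\Lambda_i$ is a graded-commutative ring of finite length with $\Lambda_0$ local. Its homogeneous maximal ideal is $\n$ and $k=\Lambda/\n$. We view $\Lambda$ as a DG ring with zero differential.

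For a DG module $N$ put $\sup N=\sup\{i\mid H_i(N)\ne0\}$. Call $N$ \emph{bounded} if $H(N)$ is bounded, and \emph{finite} if $H(N)$ has finite length. Since $\n$ is nilpotent, a bounded $N$ has a minimal semifree resolution $F$. This is a DG module that is free on a basis bounded below, with $\partial F\subseteq\n F$. We say that $N$ has \emph{finite flat dimension} if $F/\n F$ is bounded. If $N$ is finite, then $F/\n F$ is degreewise finite, and $N$ has finite flat dimension exactly when it is perfect.

\begin{dfn}
We call $\Lambda$ \emph{friendly} if, whenever $X$ is finite and both $N$ and $X\lten_\Lambda N$ are bounded, one of $X,N$ has finite flat dimension. We say that $\Lambda$ satisfies (D) if
$$
\sup(X\lten_\Lambda N)\ge\sup X+\sup N-\sup\Lambda
$$
for all finite $X$ and all bounded $N$ with nonzero homology.
\end{dfn}

\begin{lem}\label{D}
\begin{enumerate}[\rm(1)]
\item Let $F$ be a minimal semifree resolution such that $F/\n F$ has top degree $p<\infty$. Then $\sup(F\otimes_\Lambda N)=p+\sup N$ for every bounded $N$ with $H(N)\ne0$.
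\item A friendly ring satisfies {\rm(D)}.
\item If $\Lambda$ satisfies {\rm(D)}, then so does $\Lambda'=\Lambda\langle e\rangle$, where $e$ is an exterior variable of degree one.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After truncating, we may assume that $N$ vanishes above degree $z=\sup N$. Then $F\otimes_\Lambda N$ vanishes above degree $p+z$. Take a cycle $0\ne u\in N_z$ killed by $\n$ and a basis element $f\in F_p$. Then $f\otimes u$ is a nonzero cycle of degree $p+z$.

(2) Apply (1) to the factor of finite flat dimension, tensoring it once with $\Lambda$ and once with the other factor.

(3) The exact sequence $0\to\Sigma\Lambda'\to\Lambda'\otimes_\Lambda\Lambda'\to\Lambda'\to0$ of bimodules yields $\sup(X\lten_\Lambda N)\le\sup(X\lten_{\Lambda'}N)+1$. Also $\sup\Lambda'=\sup\Lambda+1$.
\end{proof}

Let $\thick(X,\Lambda)$ denote the thick subcategory of the derived category generated by $X$ and $\Lambda$. If $N$ and $X\lten_\Lambda N$ are bounded, then so is $Z\lten_\Lambda N$ for every $Z\in\thick(X,\Lambda)$. In what follows we suppress shifts of $k$ and of cyclic modules.

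\begin{lem}\label{fac}
Let $G$ be the minimal semifree resolution of a finite DG module $X$. Let $b\in\n\setminus\n^2$ and $q\in G\setminus\n G$ be homogeneous, with $|q|>\sup X$ and $b\,\partial q=0$. Then, in the derived category, the surjection $\Lambda b\to k$ factors through an object of $\thick(X,\Lambda)$.
\end{lem}

\begin{proof}
Let $G'\subseteq G$ be generated by the basis elements of degree at most $|q|$. This is a perfect DG submodule, so $G''=G/G'$ lies in $\thick(X,\Lambda)$. The submodule $Y=\Lambda bq\subseteq G'$ has zero differential and is a shift of $\Lambda b$. It lives in degrees above $\sup X$, so $Y\to G$ is zero in the derived category. Hence $Y\to G'$ lifts to a morphism $\varphi:Y\to\Sigma^{-1}G''$.

The class $H(\varphi)(bq)$ is represented by some $g\in G$ with $\partial g=bq$. Since $\partial(\n G)\subseteq\n^2G$ and $bq\notin\n^2G$, we have $g\notin\n G$. As $|g|>|q|$, the image of $g$ in $G''/\n G''$ is nonzero. So there is a morphism $\psi:\Sigma^{-1}G''\to k$ with $H(\psi\varphi)(bq)=1$. A morphism from $Y$ to $k$, placed in the lowest degree of $Y$, is determined by its effect on homology. Thus $\psi\varphi$ is the canonical surjection.
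\end{proof}

The next lemma is a version for unrestricted $N$ of a result on trivial extensions in \cite{AINS1}.

\begin{lem}\label{socle}
If some homogeneous $b\in\n\setminus\n^2$ satisfies $b\n=0$, then $\Lambda$ is friendly.
\end{lem}

\begin{proof}
If $X$ is finite and not perfect, Lemma \ref{fac} applies to any basis element $q$ of large degree. It gives $k\in\thick(X,\Lambda)$. So if $N$ and $X\lten_\Lambda N$ are bounded, then $k\lten_\Lambda N$ is bounded.
\end{proof}

\begin{prop}\label{gor}
Assume that $\soc\Lambda$ is simple and $\dim_k\n/\n^2\ge3$. Let $b\in\n\setminus\n^2$ be homogeneous with $b\n^2=0$. If $b^2=0$ or $\Lambda=\Lambda_0$, then $\Lambda$ is friendly.
\end{prop}

\begin{proof}
The ring $\Lambda$ is self-injective, so $0:(0:I)=I$ for all homogeneous ideals $I$. We have $\soc\Lambda\subseteq\n^2$ and $b\n=\soc\Lambda$. Thus $Y=\Lambda b$ fits into an exact sequence
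\begin{equation}\label{Y}
0\to k\to Y\to k\to0.
\end{equation}

\emph{Step 1. If $N$ and $Y\lten_\Lambda N$ are bounded, then $N$ has finite flat dimension.}

Let $F$ be the minimal resolution of $N$ and put $\ol\Lambda=\Lambda/(b)$. Then $\ol F=F/bF$ is minimal semifree over $\ol\Lambda$. It is bounded, because $F$ and $bF=F\otimes_\Lambda Y$ are.

Suppose that $b^2=0$. As $b\notin\n^2$, there is a homogeneous $a\in0:\n^2$ with $ab\ne0$. Then $a\notin\n^2+(b)$ and $a\n\subseteq(b)$, so $\ol\Lambda$ is friendly by Lemma \ref{socle}. Now $Y$ is a $\ol\Lambda$-module. When its generator is placed in degree zero, $\sup Y=|a|\le\sup\ol\Lambda$. If $Y$ were perfect over $\ol\Lambda$, it would be free by Lemma \ref{D}(1). This is impossible, as $\ol\Lambda$ has length at least three. Since $\ol F\otimes_{\ol\Lambda}Y=bF$ is bounded, so is $F/\n F$.

Suppose next that $\Lambda=\Lambda_0$ and $b^2\ne0$. Put $I=0:b$. Since $\Lambda/I\cong Y$, the complex $\ol F\otimes_{\ol\Lambda}I=IF$ is bounded. So it suffices to show that $k$ is a direct summand of a second syzygy of the $\ol\Lambda$-module $I$. This is known from \cite{SV}, and we include the argument.

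We have $\n=(b)+I$, $(b)\cap I=\soc\Lambda$ and $\n I=\n^2$. Thus $I$ has minimal generators $x_1,\dots,x_r$ such that $b,x_1,\dots,x_r$ minimally generate $\n$, and $r\ge2$. Choose a presentation matrix $\varphi:\ol\Lambda^m\to\ol\Lambda^r$ of $I$ with first column $(x_2,-x_1,0,\dots,0)^{\mathsf T}$. Lift its entries to $I$, keeping this first column, to get $\widetilde\varphi:\ol\Lambda^m\to I^r$. Then $\widetilde\varphi(\Ker\varphi)\subseteq(\soc\Lambda)^r$, so $\widetilde\varphi$ kills $\n\Ker\varphi$. Pick $c\in0:\n^2$ with $cx_1\ne0$. The vector $(c,0,\dots,0)^{\mathsf T}$ lies in the socle of $\Ker\varphi$ and is not killed by $\widetilde\varphi$. Hence it generates a direct summand $k$ of $\Ker\varphi$.

\emph{Step 2. If $X$ is finite and not perfect, then both maps in \eqref{Y} factor through objects of $\thick(X,\Lambda)$.}

Let $G$ be the minimal resolution of $X$ and $Q=G/\n G$. Tensoring \eqref{Y} with $G$ gives a connecting map $\alpha:Q\to Q$ of negative degree. Its kernel consists of the classes of those $q$ with $b\,\partial q=0$. If $\alpha$ were injective in all large degrees, it would be bijective in all large degrees, since each $Q_i$ has finite dimension. Then $Y\lten_\Lambda X$ would be bounded, contradicting Step 1. So Lemma \ref{fac} applies, and $Y\to k$ factors as claimed.

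The functor $(-)^*=\Hom_\Lambda(-,\Lambda)$ is a duality on finite DG modules that fixes $\Lambda$. It takes $Y\to k$ to $k\to Y$, because $Y^*\cong0:(0:b)=Y$. Applying the previous paragraph to $X^*$ and dualizing gives the claim for $k\to Y$.

Finally, let $X$ be as in Step 2, and let $N$ and $X\lten_\Lambda N$ be bounded. Both maps in $H(k\lten N)\to H(Y\lten N)\to H(k\lten N)$ vanish in large degrees by Step 2. Hence $Y\lten N$ is bounded, and Step 1 finishes the proof.
\end{proof}

\subsection{Passage to local rings}

\begin{lem}\label{kos}
Let $(R,\m)$ be local, and let $K$ be the Koszul complex on a sequence of length $n$ generating an $\m$-primary ideal. Suppose that $K$ is linked by quasi-isomorphisms of graded-commutative DG rings to a ring $\Lambda$ satisfying {\rm(D)}. If $M\in\mod R$, $\soc N\ne0$ and $\Tor^R_{>0}(M,N)=0$, then $\depth M\ge\depth R$.
\end{lem}

\begin{proof}
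Let $M\ne0$. Quasi-isomorphisms of DG rings induce equivalences of derived categories that preserve homology and derived tensor products. So (D) applies to the DG $K$-modules $K\otimes M$ and $K\otimes N$. We have $\sup K=n-\depth R$, $\sup(K\otimes M)=n-\depth M$ and $\sup(K\otimes N)=n$. Moreover $(K\otimes M)\lten_K(K\otimes N)\simeq K\otimes M\otimes N$ has no homology above degree $n$. Hence $n\ge n-\depth M+\depth R$.
\end{proof}

\begin{proof}[Proof of Theorem I]
By Theorem \ref{big} it is enough to prove the conclusion of Lemma \ref{kos} for $R$. A flat local extension $R\to R'$ with $\m R'$ maximal preserves the hypotheses of Theorem I, the hypotheses on $M$ and $N$, and all depths. So we may assume that $R$ is complete with algebraically closed residue field $k$.

In cases (1)--(3), write $R=P/I$ with $P$ regular of dimension $\edim R$. The minimal free resolution $F$ of $R$ over $P$ is a graded-commutative DG algebra. This is clear in case (1), is proved in \cite{BE} in case (2), and is proved in \cite{KM1,Ku} in case (3). The Koszul complexes on minimal generators of the maximal ideals give quasi-isomorphisms
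$$
K^R\longleftarrow F\otimes_PK^P\longrightarrow F\otimes_Pk=\Tor^P(R,k)=:\Lambda.
$$
We check that $\Lambda$ satisfies (D).

(1) Here $\Lambda$ is an exterior algebra, and Lemma \ref{D}(3) applies.

(2) We use the classification of \cite{We,AKM}, as tabulated in \cite[1.3]{Av}. If $\Lambda$ is not exterior, then $\Lambda=B\ltimes W$ with $B_{>0}W=0$, and $B$ is of one of the types $\mathbf S$, $\mathbf T$, $\mathbf B$, $\mathbf G(r)$, $\mathbf H(p,q)$. If $W\ne0$, Lemma \ref{socle} applies. Let $W=0$. The first three types are then excluded, since they have Euler characteristic $1$ while $\Lambda$ has Euler characteristic $0$.

An algebra of type $\mathbf G(r)$ has Poincar\'e duality with socle in degree $3$, and satisfies $\Lambda_1^2=0$ and $\dim\Lambda_1=r\ge2$. Proposition \ref{gor} applies to any $0\ne b\in\Lambda_1$. An algebra of type $\mathbf H(p,q)$ has the form $\Lambda'\langle e\rangle$ with $(\Lambda'_{>0})^2=0$, and Lemmas \ref{socle} and \ref{D} apply.

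(3) We may assume $\codim R=4$, so that $\Lambda$ has Poincar\'e duality with socle in degree $4$. The multiplication tables of Kustin and Miller \cite[Theorem 2.2]{KM2} (see \cite{Ku,AKM} for characteristic two) leave three possibilities:
\begin{itemize}
\item $\Lambda$ is exterior;
\item $\Lambda=\Lambda'\langle e\rangle$ with $\Lambda'$ of type $\mathbf G(r)$;
\item $b\Lambda_1=0$ for some $0\ne b\in\Lambda_1$.
\end{itemize}
The first two are covered by the above and Lemma \ref{D}(3). In the third, duality gives $b\Lambda_2=0$. So $b\n^2=0$, and Proposition \ref{gor} applies.

In cases (4) and (5), put $c=\codim R$ and $e=e(R)$. Let $K$ be the Koszul complex on a minimal reduction of $\m$. Then $K\simeq\Lambda:=H_0(K)$, an Artinian ring of length $e$ and embedding dimension $c$.

(4) By (3) we may assume $c\ge5$, so that $e\le2c+1$. The ideal $0:\n^2$ has length $c+1$, while $\n^2$ has length $e-c-1\le c$. So Proposition \ref{gor} applies to some $b\in0:\n^2$.

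(5) By (2) we may assume $c\ge4$, so that $\n^2$ has length at most one. If $\soc\Lambda\not\subseteq\n^2$, use Lemma \ref{socle}. Otherwise $R$ is Gorenstein and (4) applies.
\end{proof}

\section{Proof of Theorem II}\label{pf2}

In this section the ground field is $\CC$.

\subsection{A criterion for finite radius}

Let $R$ be the homogeneous coordinate ring of a finite set $Z$ of points in projective space. Let $h\in R_1$ vanish at no point of $Z$. We put $A=R/hR$ and $\ol T=T/hT$. Note that $R[h^{-1}]=\CC^Z[h,h^{-1}]$.

\begin{prop}\label{crit}
Suppose that we are given
\begin{enumerate}[\rm(a)]
\item a complex $Y=(\cdots\to Y_1\to Y_0\to0)$ of finitely generated free $A$-modules with $H_1(Y)\ne0$ and $H_i(Y)=0$ for $i\gg0$;
\item a faithful nonnegatively graded $R$-module $T$, on which $h$ is injective, such that $H^i(\Hom_A(Y,\ol T))=0$ for all $i>0$.
\end{enumerate}
Then, for each $d\ge1$, the ring $R'=\widehat R[[u_2,\dots,u_d]]$ has a resolving subcategory of finite radius which is not contained in $\CM(R')$.
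\end{prop}

\begin{proof}
Put $T'=T\otimes_RR'$ and consider the resolving subcategory
$$
\X=\{X\in\mod R'\mid\depth X\ge d-1\text{ and }\Ext^{>0}_{R'}(X,T')=0\}.
$$
Let $s=\sup Y\ge1$. Let $F$ be a resolution of $Y$ by finitely generated free $R$-modules, and put $M=\Coker(F_{s+1}\to F_s)$. Then $F_{\ge s}$ resolves $M$, and $M$ contains the nonzero $A$-module $H_s(Y)$. For $i>0$ we have
$$
\Ext^i_R(M,T)\cong\Ext^{i+s}_R(Y,T)\cong H^{i+s-1}(\Hom_A(Y,\ol T))=0.
$$
Hence $M\otimes_RR'$ belongs to $\X$ and has depth $d-1$.

It remains to bound the radius. Let $\omega$ be the canonical module of $R$. Since $T$ is faithful and $\CC^Z$ is semisimple, $\omega[h^{-1}]\cong R[h^{-1}]$ is a graded direct summand of $T[h^{-1}]$. The image of $T$ in this summand is bounded below, hence finitely generated. Clearing denominators gives maps $\omega\to T\to\omega$ whose composite is $x=h^a$ for some $a>0$. Therefore $x$ kills $\Ext^1_{R'}(X,\omega')$ for all $X\in\X$, where $\omega'=\omega\otimes_RR'$ is the canonical module of $R'$.

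Fix $X\in\X$. As $\depth X\ge d-1$, a maximal Cohen-Macaulay approximation \cite{AB} of $X$ has the form $0\to\omega'^{\oplus m}\to W\xrightarrow{g}X\to0$. So $x\cdot\mathrm{id}_X$ factors through $g$. Take also an exact sequence $0\to L\to P\xrightarrow{\pi}X\to0$ with $P$ free; then $L\in\CM(R')$. Put
$$
K=\Ker\bigl((x,\pi):X\oplus P\to X\bigr),\qquad K'=\Ker\bigl((x,\pi,g):X\oplus P\oplus W\to X\bigr).
$$
Since $x\cdot\mathrm{id}_X$ factors through $g$, we have $K'\cong X\oplus\Ker(\pi,g)$. There are exact sequences
$$
0\to K\to K'\to W\to0,\qquad 0\to P\xrightarrow{(\pi,-x)}K\to L/xL\to0.
$$
In the second one, $(\pi(p),p')\in K$ maps to the class of $xp+p'$.

By Theorem \ref{size}, $\CM(R')=|G|_n$ for some $G$ and $n$. Reduction modulo $x$ is exact on $\CM(R')$, so $L/xL\in|G/xG|_n$. Thus $\X\subseteq|R'\oplus G\oplus G/xG|_{2n+1}$.
\end{proof}

The ring $R'$ is reduced and has the same codimension and multiplicity as $R$. It is Gorenstein if $R$ is. So Theorem II follows once we find $Y$ and $T$ for suitable sets of seven and twelve points.

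\subsection{Proof of Theorem II(1)}

Let $f,h\in\CC[y,z]$ be coprime squarefree forms of degrees $7$ and $4$, and put
$$
R=\bigoplus_{n\ge0}\bigl(\CC[y,z]/(f)\bigr)_{4n}.
$$
This is the coordinate ring of seven points on the rational normal quartic in $\PP^4$. It has codimension $4$ and multiplicity $7$.

Evaluation at the four zeros of $h$ identifies $A_1$ with $\CC^4$. It identifies $W:=A_2$ with the quotient of $\CC^4$ by the values of the forms $f\ell$, where $\ell\in\CC[y,z]_8/(f)$-multiples are taken with $\ell$ linear. Also $A_3=0$. A nonzero linear form $\ell$ has only one zero. Hence $A_1$ has a basis $b_1,\dots,b_4$ such that
\begin{quote}
$b_ib_j=0$ for $i\ne j$, and any two of the elements $s_j=b_j^2$ form a basis of $W$.
\end{quote}
We are free to rescale the $b_j$.

We write $\hom$ and $\ext^1$ for the degree zero parts of graded $\Hom$ and $\Ext^1$. Let $\C$ be the category of finitely generated graded $A$-modules $E=E_0\oplus E_1$ such that $E_1=b_iE_0+b_jE_0$ for all $i\ne j$. It is closed under extensions. For $E\in\C$ put $\syz E=\Ker(A\otimes E_0\to E)(1)$. Explicitly,
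$$
(\syz E)_0=\Bigl\{q\in E_0^4\Bigm|\sum_jb_jq_j=0\Bigr\},\qquad(\syz E)_1=W\otimes E_0,\qquad b_j\cdot q=s_j\otimes q_j.
$$

\begin{lem}\label{ff}
The functor $\syz$ maps $\C$ to $\C$ and is fully faithful. If $U\in\C$ is cyclic of length two and no $b_j$ kills it, then $\hom(U,\syz E)=0=\hom(\syz E,U)$ for all $E\in\C$.
\end{lem}

\begin{proof}
For $i\ne j$ the projection $q\mapsto(q_i,q_j)$ maps $(\syz E)_0$ onto $E_0^2$, by the defining property of $\C$ for the other two indices. So $b_j(\syz E)_0=s_j\otimes E_0$, and $\syz E\in\C$.

A map $\varphi:\syz E\to\syz E'$ sends $s_j\otimes E_0$ into $s_j\otimes E_0'$ for every $j$. As the four $s_j$ are pairwise independent in the plane $W$, this forces $\varphi_1=1\otimes g$ for some $g:E_0\to E_0'$. Multiplying by the $b_j$ shows that $\varphi_0(q)=(gq_j)_j$. So $\varphi$ is induced by a unique map $E\to E'$.

A map $U\to\syz E$ sends $U_1$ into $\bigcap_js_j\otimes E_0=0$. It is then zero, because no nonzero element of $(\syz E)_0$ is killed by all $b_j$. For a map $\varphi:\syz E\to U$, the value $\varphi_0(q)$ is a function of $q_1$ alone, and also of $q_2$ alone. Hence $\varphi_0=0$ and $\varphi=0$.
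\end{proof}

In particular every module in $\C$ has a linear free resolution. For $E\in\C$ put $L(E)=\Ker(R\otimes E_0\to E)(1)$. Reducing modulo $h$ gives an exact sequence
\begin{equation*}
\eta(E):\quad0\to E\to\ol{L(E)}\to\syz E\to0,
\end{equation*}
so $\ol{L(E)}\in\C$. Call $E$ \emph{liftable} if $E\cong\ol{E^\sharp}$ for a finitely generated graded $R$-module $E^\sharp$ on which $h$ is injective. The relation between $\eta(E)$ and lifting comes from \cite{ADS}.

\begin{lem}\label{lift}
Let $E\in\C$.
\begin{enumerate}[\rm(1)]
\item $\ol{L(\syz E)}\cong\syz\ol{L(E)}$.
\item If $T$ is a nonnegatively graded $R$-module on which $h$ is injective, then $\hom_R(L(E),T)\cong\hom_A(E,\ol T)$ and $\ext^1_R(L(E),T)\cong\ext^1_A(E,\ol T)$.
\item If $\eta(E)$ splits and $\hom(\syz^2E,E)=0$, then $E$ is liftable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is an exact sequence $0\to R\otimes E_0\xrightarrow{h}L(E)\to\syz E\to0$. By the snake lemma, the kernel of $R\otimes L(E)_0\to L(E)$ is isomorphic to $L(\syz E)(-1)$. Now reduce modulo $h$.

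(2) As $T_{-1}=0$, we have $\Ext^i_R(L(E),T)_0\cong\Ext^{i+1}_R(E,T)_{-1}$ for $i\ge0$. The latter is $\Ext^i_A(E,\ol T)_0$ by the Rees lemma.

(3) Let $\partial_1,\partial_2,\partial_3$ be the first matrices in the minimal $A$-free resolution of $E$. Below, $\delta_i$ is a matrix of linear forms of $R$ lifting $\partial_i$, and $c,c',c''$ are scalar matrices.

A splitting of $\eta(E)$ provides $\delta_1$ such that the columns of $\delta_1\delta_2$ lie in $hL(E)_0$. The space $L(E)_0$ is spanned by $hE_0$ and the columns of $\delta_1$. So after changing $\delta_2$ we have $\delta_1\delta_2=h^2c$. Write $\delta_2\delta_3=h\chi$. Then $\delta_1\chi=hc\delta_3$, so the columns of $\chi$ lie in $\Ker\partial_1$ modulo $h$. Thus $\chi=\delta_2c'+hc''$. Substituting, dividing by $h$ and reducing modulo $h$ gives $c\partial_3=\partial_1c''$.

Hence $c$ defines a map $\syz^2E\to E$, and so $c=0$. Now $\delta_1\delta_2=0$, that is, all relations among the columns of $\partial_1$ lift to $\delta_1$. It follows that $h$ is injective on $\Coker\delta_1$.
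\end{proof}

\begin{prop}\label{bricks}
There exist $U,U'\in\C$, with $U$ cyclic, and a surjection $\pi:U'\to\syz U$ with nonzero kernel, such that the modules $E^0=U$ and $E^n=\syz^{n-1}U'$ $(n\ge1)$ satisfy
$$
\hom_R(L(E^i),L(E^j))=\begin{cases}\CC&(i=j),\\0&(i\ne j).\end{cases}
$$
\end{prop}

\begin{proof}
We first describe the lifts of a module $E\in\C$ with $\dim E_0=\dim E_1=r$. A lift $E^\sharp$ is generated by $E_0$ and embeds in $E^\sharp[h^{-1}]$. The degree zero part of the latter is a $\CC^7$-module of dimension $2r$ generated by $E_0$. So $E^\sharp$ is determined by seven quotient spaces of $E_0$, whose dimensions $v_1,\dots,v_7$ add up to $2r$.

\emph{The module $U$.} For $r=1$ there are finitely many such data. So we can choose $U$ as in Lemma \ref{ff} which is not liftable. By Lemmas \ref{ff} and \ref{lift}(3), $\eta(U)$ does not split. As $\hom(\syz U,U)=0$ and $\hom(\syz U,\syz U)=\CC$, this means that
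\begin{equation}\label{ns}
\hom(\syz U,\ol{L(U)})=0.
\end{equation}
Rescale the $b_j$ so that they all act in the same way on $U$. Then $(\syz U)_0=\{q\in\CC^4\mid\sum q_j=0\}$ and $(\syz U)_1=W$.

\emph{The module $U'$.} Let $\tau=(\tau_1,\dots,\tau_4)$ be linear forms on $(\syz U)_0$ such that $\tau_j$ is not a multiple of $q\mapsto q_j$. Such $\tau$ form a dense open subset of $\CC^{12}$. Define $U'=U'_\tau$ by
$$
U'_0=(\syz U)_0,\qquad U_1'=W\oplus\CC\sigma,\qquad b_j\cdot q=q_js_j+\tau_j(q)\sigma.
$$
Then $b_jU_0'=\CC s_j\oplus\CC\sigma$, so $U'\in\C$. Let $\pi:U'\to\syz U$ be the surjection with kernel $\CC\sigma$. For $E\in\C$, every map $U'\to\syz E$ kills $\sigma$, as $\sigma\in\bigcap_jb_jU_0'$. Also $\pi$ is bijective in degree zero. Hence
\begin{equation}\label{two}
\hom(U',\syz E)\cong\hom(U,E),\qquad\hom(E,U')\hookrightarrow\hom(E,\syz U).
\end{equation}
In particular $\hom(U',\syz U)=\CC\pi$ and $\hom(U',U')=\CC$. We claim that a general $\tau$ has two further properties.

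(i) \emph{$\hom(U',\ol{L(U)})=0$.} A nonzero map $\varphi:U'\to\ol{L(U)}$ lies over a multiple of $\pi$, and $\varphi(\sigma)\ne0$ by \eqref{ns}. The graded linear maps lying over a multiple of $\pi$ form a space of dimension $1+3+3=7$, which does not depend on $\tau$. One with $\varphi(\sigma)\ne0$ is $A$-linear for at most one $\tau$. So (i) fails only on a set of dimension at most $7$.

(ii) \emph{$U'$ is not liftable.} The data for $r=3$ form a variety $\mathcal G$ of dimension at most $\max\sum v_i(3-v_i)\le12$. Consider the constructible set of pairs $(\tau,g)$ such that $g\in\mathcal G$ defines a lift of a module isomorphic to $U'_\tau$. By \eqref{two}, an isomorphism $U'_\tau\to U'_{\tau'}$ can be scaled to lie over the identity of $\syz U$. It is then determined by a linear form on $W\oplus\CC\sigma$, and it determines $\tau'$. So the fibres over $\mathcal G$ have dimension at most $3$. The nonempty fibres over the space of $\tau$ have dimension at least $8$, since $\mathrm{PGL}_3$ acts freely on them by $\hom(U',U')=\CC$. So (ii) fails only on a set of dimension at most $12+3-8=7$.

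Fix such a $\tau$.

\emph{Orthogonality over $A$.} We have $\hom(U',U)=0$ by (i), and $\hom(U,U')=0$ by \eqref{two} and Lemma \ref{ff}. With Lemma \ref{ff} this gives $\hom(U,E^n)=0=\hom(E^n,U)$ for all $n\ge1$. Next, for $n\ge1$, \eqref{two} gives
$$
\hom(U',\syz^nU')\cong\hom(U,E^n)=0,\qquad\hom(\syz^nU',U')\hookrightarrow\hom(E^n,U)=0.
$$
Since $\syz$ is fully faithful, $\hom(E^i,E^j)$ is $\CC$ for $i=j$ and zero otherwise.

\emph{Orthogonality over $R$.} By Lemma \ref{lift}(2) we must compute $\hom(E^i,\ol{L(E^j)})$. For $j\ge1$, the sequence $\eta(E^j)$ gives the claimed value unless $i=j+1$. In that case, Lemmas \ref{lift}(1) and \ref{ff} identify the space with $\hom(\syz U',\ol{L(U')})$. A nonzero element of it would split $\eta(U')$, contrary to (ii) and Lemma \ref{lift}(3).

Let $j=0$. The case $i=1$ is (i). For $i\ne1$ we have $\hom(E^i,\syz U)=0$, so $\eta(U)$ gives the claimed value.
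\end{proof}

\begin{proof}[Proof of Theorem II(1)]
We construct $Y$ and $T$ as in Proposition \ref{crit}. Let $Y_0=A$, and let $Y_{\ge1}$ be the minimal free resolution of $U'(-1)$. Join them by the map $U'(-1)\to\syz U(-1)\subseteq A$ induced by $\pi$. Then $H_1(Y)\cong\Ker\pi\ne0$ and $H_i(Y)=0$ for $i\ge2$. For each $i\ge0$, the differential $Y_{i+1}\to Y_i$ is linear and is the minimal presentation of $E^i(-i)$.

The module $T$ is obtained by universal extensions, as in the theory of perpendicular categories \cite{Sc,GL}. Put $L^i=L(E^i)$. Let $T^0=\CC^7[h](-1)$ be the normalization of $R$, generated in degree one. Then $\ol{T^0}$ is concentrated in degree one, so $\hom(L^i,T^0)=0$ for all $i$ by Lemma \ref{lift}(2). Given $T^m$, take the universal extension
$$
0\to T^m\to T^{m+1}\to\bigoplus_{j\ge0}L^j\otimes_\CC\ext^1_R(L^j,T^m)\to0.
$$
Apply $\hom(L^i,-)$. The connecting map is bijective by Proposition \ref{bricks}. So $\hom(L^i,T^{m+1})=0$, and $\ext^1(L^i,T^m)\to\ext^1(L^i,T^{m+1})$ is zero.

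Let $T=\bigcup_mT^m$. It is faithful and nonnegatively graded, $h$ is injective on it, and $\ol T=\ol T_0\oplus\ol T_1$. By Lemma \ref{lift}(2),
$$
\hom_A(E^i,\ol T)=0=\ext_A^1(E^i,\ol T)\qquad(i\ge0).
$$
Let $\beta_i$ be the rank of $Y_i$. The differential of $\Hom_A(Y,\ol T)$ kills $\ol T_1^{\beta_i}$ and maps $\ol T_0^{\beta_i}$ to $\ol T_1^{\beta_{i+1}}$. The kernel and cokernel of this last map are the two groups just shown to vanish. So it is bijective for all $i\ge0$, and $\Hom_A(Y,\ol T)$ is exact in positive degrees.
\end{proof}

\subsection{Proof of Theorem II(2)}

Let $\EE$ be an elliptic curve with a nonzero regular differential $\theta$. Choose ten distinct points $P_1,\dots,P_6,w_0,w_0',w_1,w_1'$ on $\EE$, and put $D=\sum P_j$ and $B_i=w_i+w_i'$. We require that $B_0-B_1$ has infinite order in $\operatorname{Pic}\EE$, and that no $P_j+P_l$ with $j\ne l$ is linearly equivalent to $B_0$ or $B_1$.

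Let $V=H^0(\EE,\OO(D))/\CC$, the space of rational functions with at most simple poles along $D$, modulo constants. It has dimension $5$. Let $\Gamma$ be the set of the eight linear forms
$$
p_j(u)=\Res_{P_j}(u\theta)\quad(1\le j\le6),\qquad q_i(u)=u(w_i)-u(w_i')\quad(i=0,1)
$$
on $V$. We apply them to matrices entrywise. Indices of $B$, $w$, $w'$ and $q$ are read modulo $2$.

\begin{lem}\label{mat}
There exist $2\times2$ matrices $d_1,d_2,\dots$ with entries in $V$ having the following properties.
\begin{enumerate}[\rm(1)]
\item $\gamma(d_n)\gamma(d_{n+1})=0$ for all $n$ and all $\gamma\in\Gamma$.
\item The columns of each $d_n$ are linearly independent, and so are the rows.
\item For each $n$ there are $j\ne l$ such that $p_j(d_n)-p_l(d_n)$ is invertible.
\item For a matrix $d$, consider the map
$$
\varepsilon(d):V^2\to\bigoplus_{\gamma\in\Gamma}\im\gamma(d),\qquad u\mapsto(\gamma(d)\gamma(u))_\gamma.
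$$
Then $\dim\Ker\varepsilon(d_1)\ge3$. For $n\gg0$, both $\varepsilon(d_n)$ and $\varepsilon(d_n^{\mathsf T})$ are surjective with two-dimensional kernel.
\end{enumerate}
\end{lem}

\begin{proof}
Define line bundles of degree two by $\LL_0=\OO(B_0)$ and $\LL_{n-1}\otimes\LL_n\cong\OO(D-B_n)$. Choose a basis $s_n,t_n$ of $H^0(\LL_n)$. Using $\OO(D-B_n)\subseteq\OO(D)$, put
$$
d_n=\begin{pmatrix}s_{n-1}\\t_{n-1}\end{pmatrix}\begin{pmatrix}t_n&-s_n\end{pmatrix}.
$$
As matrices of functions, $d_nd_{n+1}=0$, and $d_n$ vanishes on $B_n$. So $q_n(d_n)=0$, and (1) follows. A nonzero section of $\LL_n$ or $\LL_{n-1}$ cannot vanish on $D$, which gives (2).

The pencil $|\LL_n|$ has no base points, and it separates distinct points $P,P'$ unless $\LL_n\cong\OO(P+P')$. A difference of two $2\times2$ matrices of rank one is invertible exactly when they have different images and different kernels. We obtain:
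\begin{itemize}
\item each $p_j(d_n)$ has rank one;
\item $p_j(d_n)-p_l(d_n)$ is invertible if and only if neither $\LL_{n-1}$ nor $\LL_n$ is $\OO(P_j+P_l)$;
\item $q_{n+1}(d_n)$ is invertible if and only if neither $\LL_{n-1}$ nor $\LL_n$ is $\OO(B_{n+1})$.
\end{itemize}
The classes of $P_1+P_2$, $P_1+P_3$, $P_1+P_4$ are distinct, so (3) holds. The matrix $q_0(d_1)$ is singular, so the target of $\varepsilon(d_1)$ has dimension at most $7$. This proves the first part of (4).

We have $\LL_{n+2}\cong\LL_n(B_{n+1}-B_n)$, and $B_0-B_1$ has infinite order. So for $n\gg0$ neither $\LL_{n-1}$ nor $\LL_n$ is $\OO(B_0)$ or $\OO(B_1)$. Then $q_{n+1}(d_n)$ is invertible and the target of $\varepsilon(d_n)$ has dimension $8$. It suffices to show that the kernel has dimension at most $2$.

Let $u=(u_1,u_2)^{\mathsf T}$ represent an element of the kernel. The conditions at the $p_j$ say that the section $t_nu_1-s_nu_2$ of $\LL_n(D)$ lies in $H^0(\LL_n)$. After subtracting constants from $u_1$ and $u_2$ it is zero. Then $u=v\,(s_n,t_n)^{\mathsf T}$ with $v\in H^0(\LL_n^{-1}(D))$. The condition at $q_{n+1}$ says that $u(w_{n+1})=u(w_{n+1}')$. Since $|\LL_n|$ separates these two points, $v$ vanishes on $B_{n+1}$. So $v$ lies in the two-dimensional space $H^0(\LL_n^{-1}(D-B_{n+1}))$. The same argument, with $\LL_{n-1}$ in place of $\LL_n$, applies to $d_n^{\mathsf T}$.
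\end{proof}

Next we realize $\Gamma$ as a hyperplane section of a smooth curve, using the Gale transform (see \cite{EP}).

\begin{lem}\label{gale}
There exist a smooth projective curve $C$ of genus $3$, a reduced divisor $\Delta$ of degree $8$ on $C$, and an isomorphism $V\cong H^0(C,\OO(\Delta))/\CC$ with the following property. The eight forms in $\Gamma$ become the coefficients of the poles at the eight points of $\Delta$, with respect to suitable local parameters.
\end{lem}

\begin{proof}
The $p_j$ span $V^*$, so the linear relations among the elements of $\Gamma$ form a space of dimension three. Let $f_i$ be a function on $\EE$ with polar divisor $B_i$ and $\Res_{w_i}(f_i\theta)=1$. The residue theorem gives the basis of relations
$$
\sum_jp_j=0,\qquad\sum_jf_i(P_j)p_j+q_i=0\quad(i=0,1).
$$
Their coefficients define eight points of $\PP^2$, namely $\widehat P_j=(1:f_0(P_j):f_1(P_j))$, $\widehat Q_0=(0:1:0)$ and $\widehat Q_1=(0:0:1)$.

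As $B_0\not\sim B_1$, the map $(f_0,f_1)$ embeds $\EE$ in $\PP^1\times\PP^1$ as a curve of bidegree $(2,2)$. So the eight points are distinct. They lie on the image of $(1:f_0:f_1)$, an irreducible quartic that is smooth away from $\widehat Q_0$ and $\widehat Q_1$. They also lie on the union of the four lines $\widehat Q_0\widehat Q_1$, $\widehat P_1\widehat P_2$, $\widehat P_3\widehat P_4$, $\widehat P_5\widehat P_6$. This union is smooth at $\widehat Q_0$ and $\widehat Q_1$, because $P_j+P_l\not\sim B_0,B_1$. At each base point of the pencil spanned by these two quartics, one of them is smooth. By Bertini's theorem the pencil has a smooth member $C$. Let $\Delta$ be the sum of the eight points.

The space $H^0(C,\OO(\Delta))/\CC$ has dimension five, and the eight pole coefficients span its dual. By the residue theorem, the relations among them are given by the values along $\Delta$ of the regular differentials on $C$. These correspond to the linear forms on $\PP^2$. After scaling the local parameters, we get exactly the relations displayed above. The lemma follows.
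\end{proof}

\begin{proof}[Proof of Theorem II(2)]
Let $S=\bigoplus_nH^0(C,\OO(n\Delta))$, and let $h\in S_1$ be the constant function $1$. Since $\deg\Delta\ge2\cdot3+1$, the ring $S$ is Cohen-Macaulay and generated in degree one \cite{Mu}. By Lemma \ref{gale}, $S/hS$ is the coordinate ring of the eight points $\Gamma\subset\PP^4$, with $V$ as its part of degree one. So $d_nd_{n+1}=0$ over $S/hS$ by Lemma \ref{mat}(1).

\emph{The twelve points.} Lift $d_n$ to a matrix $\widetilde d_n$ of functions in $H^0(C,\OO(\Delta))$, and consider the rational function
$$
\Phi_n(Q,Q')=\det\bigl(\widetilde d_n(Q)-\widetilde d_n(Q')\bigr)
$$
on $C\times C$. Let $Q,Q'$ approach $\widehat P_j,\widehat P_l$ with the same value $z$ of the local parameters. Then $z^2\Phi_n$ tends to $\det(p_j(d_n)-p_l(d_n))$. So $\Phi_n\ne0$ by Lemma \ref{mat}(3).

The linear system $|2\Delta-K_C|$ has degree $12$ and is very ample. The triples $(Z,Q,Q')$ with $Z$ in this system, $Q\ne Q'$ and $Q+Q'\le Z$ form a projective bundle over $C\times C$ minus the diagonal. It is irreducible, of the same dimension as the system. Hence, for each $n$, the triples with $\Phi_n(Q,Q')=0$ do not dominate the system. As $\CC$ is uncountable, we can choose $Z$ reduced and disjoint from $\Delta$ with
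\begin{equation}\label{good}
\Phi_n(Q,Q')\ne0\quad\text{for all $n\ge1$ and all distinct $Q,Q'\in Z$.}
\end{equation}

Let $\zeta$ be a section of $\OO(2\Delta-K_C)$ defining $Z$. The ideal of $Z$ in $S$ is
$$
I=\zeta\bigoplus_nH^0(C,\OO(K_C+(n-2)\Delta))\cong\omega_S(-2).
$$
So $R=S/I$ is Gorenstein by \cite[Proposition 3.3.18]{BH}. By Riemann--Roch its Hilbert function is $1,6,11,12,12,\dots$. Thus $R$ has codimension $5$ and multiplicity $12$, and $A=R/hR$ has Hilbert function $1,5,5,1$, with $A_1=V$.

The linear form $\lambda(F)=\sum_{P\in\Delta}\Res_P(F/\zeta)$ on $S_3$ is nonzero. It kills $hS_2$, and it kills $I_3$ by the residue theorem. So it identifies $A_3$ with $\CC$. Since $\zeta$ has no zero on $\Delta$,
\begin{equation}\label{cubic}
\lambda(uu'u'')=\sum_{\gamma\in\Gamma}c_\gamma\,\gamma(u)\gamma(u')\gamma(u'')\qquad(u,u',u''\in V)
\end{equation}
with all $c_\gamma\ne0$.

\emph{The complex $Y$.} Put $Y=(\cdots\xrightarrow{d_3}A^2\xrightarrow{d_2}A^2\xrightarrow{d_1}A^2\to0)$. The kernel of $d_1$ on $A_1^2$ contains $\Ker\varepsilon(d_1)$, so it has dimension at least $3$. The boundaries in this degree are spanned by the two columns of $d_2$. Hence $H_1(Y)\ne0$.

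For $n\gg0$ consider the strand
$$
0\to A_0^2\xrightarrow{d_{n+1}}A_1^2\xrightarrow{d_n}A_2^2\xrightarrow{d_{n-1}}A_3^2\to0,
$$
whose terms have dimensions $2,10,10,2$. By Lemma \ref{mat}(2) and Gorenstein duality, the first map is injective and the last is surjective. Suppose that $d_nu=0$. By \eqref{cubic}, $\sum_\gamma c_\gamma\gamma(v)^{\mathsf T}\gamma(d_n)\gamma(u)=0$ for all $v\in V^2$. As $\varepsilon(d_n^{\mathsf T})$ is surjective, $u\in\Ker\varepsilon(d_n)$. So the middle map has rank $8$, and the strand is exact. Therefore $H_n(Y)=0$ for $n\gg0$.

\emph{The module $T$.} For distinct $Q,Q'\in Z$ let $T_{Q,Q'}$ be the coordinate ring of $\{Q,Q'\}$, a quotient of $R$. Then $\ol{T_{Q,Q'}}\cong\CC[\epsilon]/(\epsilon^2)$, where $u\in V$ acts as $(u(Q)-u(Q'))\epsilon$. By \eqref{good}, each differential of $\Hom_A(Y,\ol{T_{Q,Q'}})$ is $\epsilon$ times an invertible matrix. So this complex is exact in positive degrees. The direct sum $T$ of all the $T_{Q,Q'}$ is faithful, and Proposition \ref{crit} applies.
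\end{proof}

\section{Some discussions and open questions}\label{disc}

\begin{rem}
The proof of Proposition \ref{crit} works for any complete local $\CC$-algebra $R'$ with residue field $\CC$ that is flat over $\widehat R$ with Gorenstein closed fibre. Adjoining variables $z_i$ subject to $z_i^2=h^2$ keeps the ring reduced and raises the codimension by one each time. So in every positive dimension the conjecture fails in each codimension $c\ge4$, and for Gorenstein rings in each codimension $c\ge5$.
\end{rem}

\begin{rem}\label{uac}
Over the rings constructed for Theorem II(1), eventual vanishing of $\Tor_i(M,N)$ for finitely generated $M,N$ forces one of them to have finite projective dimension. By \cite[Proposition 3.3]{AINS2} it suffices to check this over the Artinian reduction $A$, whose Hilbert series is $1+4t+2t^2$. If it failed there, \cite[Theorem 2.5]{HSV} would give positive integers with sum $4$ and product $2$.

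By \cite[Theorem 3.2]{LM}, eventual vanishing of $\Ext^i(M,N)$ then forces $M$ to have finite projective dimension or $N$ to have finite injective dimension. In particular these rings satisfy the uniform Auslander condition. So that condition does not imply the conjecture for Cohen-Macaulay rings, and no finitely generated module can play the role of $T$ in that example.
\end{rem}

The ring in Remark \ref{uac} is not Gorenstein. Thus the following implication, which is part of \cite[Question 6.3]{DT}, is not decided here.

\begin{ques}
Does the conjecture hold for every Gorenstein local ring that satisfies the uniform Auslander condition?
\end{ques}

\end{document}
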